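\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathscr F}

\begin{document}

\title[The Kostant Conjecture]{A Short Proof of the Kostant Clifford Algebra Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$. Applying the Harish-Chandra map to $(\g\otimes U(\g))^\g$ and evaluating at a multiple $s\rho$ of the Weyl vector gives an increasing family of subspaces of $\h$. Joseph proved that, for $s$ in a cofinite set containing the positive integers, this is the filtration defined by a principal nilpotent element $e^\vee$ of the Langlands dual. The case $s=1$ is Kostant's Clifford algebra conjecture.

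We give a short proof, uniform in the type of $\g$. A single conjugation in the Langlands dual shows that $(\ad e^\vee)^n$ kills the value of every invariant when $s+1=1/n$. The theorem then follows by counting the zeros of a polynomial in one variable. The argument also determines the subspaces at the exceptional values of $s$.

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.

\subsection{}\label{1.1}

Let $\g$ be a simple Lie algebra. Kostant's conjecture describes the Harish-Chandra images of the primitive invariants of the Clifford algebra $C(\g)$ in terms of the Langlands dual $\g^\vee$. Alekseev and Bazlov restated it for the enveloping algebra $U(\g)$, see \cite{B2}. That statement is the main result of Joseph's paper \cite{Jb}. We reprove it in Sections 2--4 and deduce the Clifford algebra form in Section 5.

\subsection{}\label{1.2}

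Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$. For $i\in I=\{1,\ldots,\ell\}$ write $\alpha_i$ for the simple roots, $x_i,h_i,y_i$ for the Chevalley generators and $s_i$ for the simple reflections in the Weyl group $W$. Define $\rho\in\h^*$ by $\rho(h_i)=1$ for all $i$. Let $m_1\leq\cdots\leq m_\ell$ be the exponents of $W$. We identify $\h$ with $\h^*$ through the Killing form $(\ ,\ )$.

The Lie algebra $\g^\vee$ has Cartan subalgebra $\h^*$ and Chevalley generators $e_i,f_i$ with
$$[\lambda,e_i]=\lambda(h_i)e_i,\qquad [\lambda,f_i]=-\lambda(h_i)f_i,\qquad [e_i,f_j]=\delta_{ij}\alpha_i\qquad(\lambda\in\h^*).$$
The elements $e^\vee=\sum_{i\in I}e_i$ and $2\rho$ belong to a principal s-triple of $\g^\vee$. For $m\geq-1$ set
$$\F^m(\h)=\{h\in\h\mid(\ad e^\vee)^{m+1}h=0\}.$$

\subsection{}\label{1.3}

Write $\F^mU(\g)$ for the canonical filtration of $U(\g)$. The Harish-Chandra map $\varphi$ is the projection of $U(\g)$ onto $U(\h)=S(\h)$ along $\n^-U(\g)+U(\g)\n^+$. For $\lambda\in\h^*$ put $\varphi_\lambda(b)=\varphi(b)(\lambda)$ and $\Phi_\lambda=\Id\otimes\varphi_\lambda:\g\otimes U(\g)\to\g$. Since $\varphi$ kills elements of non-zero weight, $\Phi_\lambda$ sends invariants of the diagonal adjoint action into $\h$.

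\subsection{}\label{1.4}

We shall prove the following.

\begin{thm} Let $m\geq0$ be an integer and let $s\in k$.

(i) If $s+1\notin\{1,\frac12,\ldots,\frac1m\}$, then $\Phi_{s\rho}\big((\g\otimes\F^mU(\g))^\g\big)=\F^m(\h)$.

(ii) If $s+1=\frac1n$ with $n\in\{1,\ldots,m\}$, then $\Phi_{s\rho}\big((\g\otimes\F^mU(\g))^\g\big)=\F^{n-1}(\h)$.
\end{thm}

One has $\F^{n-1}(\h)=\h$ if and only if $n>m_\ell$, by (6) below. So the equality in (i) holds for all $m$ exactly when $s$ lies outside the finite set $\{\frac1n-1\mid 1\leq n\leq m_\ell\}$, whose only integer is $0$. This gives the Kostant conjecture as stated and proved in \cite[1.4, 4.1]{Jb}.

\subsection{}\label{1.5}

Bazlov \cite{B1} treated type $A$, and Rohr \cite{R} proved the version with $S(\g)$ in place of $U(\g)$. Joseph's proof of the general case occupies two papers. In \cite{Ja} he treats the generalized Harish-Chandra map, whose image consists of the Zhelobenko invariants by \cite{KNV}. He applies Bernstein-Gelfand-Gelfand operators to the coefficients of these invariants and determines the structure of the resulting monoid, with a sign problem to solve and extra work outside the simply-laced case. This controls the lower order terms and reduces the question to Rohr's theorem. In \cite{Jb} he describes the image of the usual Harish-Chandra map in a similar way, so that the analysis of \cite{Ja} applies again. The exceptional values of $s$ come from the Parthasarathy-Ranga Rao-Varadarajan determinant.

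Alekseev and Moreau \cite{AM} gave another derivation of the case $s=1$, which also rests on \cite{Ja}. Kusumastuti and Moreau \cite{KM} later proved that case in types $A$ and $C$ by a study of weighted paths in crystal graphs.

\subsection{}\label{1.6}

Our proof does not analyse the lower order terms. It shows that $\Phi_{\lambda-\rho}(J)$, for an invariant $J$, lies in the image of the operator $\ad(\lambda+e^\vee)-1$ on $\g^\vee$ when $\lambda=\rho/n$. This property depends only on the $W$ orbit of $\lambda$, and it is evident at $-\rho/n$. It supplies enough zeros to finish by interpolation. None of the results in \ref{1.5} is used. Besides elementary facts on Verma modules we need only the classical theorems of Chevalley and Kostant stated in \ref{4.2}, and these only to turn an inclusion into an equality.

Three ingredients come from earlier work. The identities of Lemma \ref{2.2} are due to Joseph \cite[3.3]{Jb}, as is the idea that they govern the problem. We derive them directly, by the Verma module argument familiar from Harish-Chandra's theorem. The conjugation of $\lambda+e^\vee$ into $s_i\lambda+e^\vee$ in \ref{3.1} is well known, see for instance \cite{NY}. The basis of $\h$ in \ref{4.3} is that used by Bazlov \cite{B2} and Rohr \cite{R}, following Alekseev. What we believe to be new is Section 3 and its use in \ref{4.1}.

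\section{The Basic Identities}

\subsection{}\label{2.1}

Fix $J=\sum_r z_r\otimes b_r\in(\g\otimes\F^mU(\g))^\g$ and define $u:\g\to\F^mU(\g)$ by $u(x)=\sum_r(x,z_r)b_r$. The invariance of $J$ means that $[x,u(y)]=u([x,y])$ for all $x,y\in\g$. Set
$$F(\lambda)=\Phi_{\lambda-\rho}(J).$$
Then $F:\h^*\to\h^*$ is a polynomial map of degree at most $m$, and $F(\lambda)(h)=\varphi_{\lambda-\rho}(u(h))$ for $h\in\h$.

Since $u(h)$ has weight zero, it is congruent to $\varphi(u(h))$ modulo $U(\g)\n^+$. Hence $u(h)$ acts by the scalar $F(\lambda)(h)$ on any vector of weight $\lambda-\rho$ that is killed by $\n^+$.

\subsection{}\label{2.2}

Fix $i\in I$. The element $u(y_i)$ has weight $-\alpha_i$, so it lies in $y_iS(\h)+U(\g)\n^+$ by the Poincar\'e-Birkhoff-Witt theorem. Thus there is a polynomial $P_i$ on $\h^*$ such that
$$u(y_i)v_\lambda=P_i(\lambda)\,y_iv_\lambda,$$
where $v_\lambda$ is the canonical generator of the Verma module of highest weight $\lambda-\rho$.

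\begin{lemma} For all $\lambda\in\h^*$, with $a=\lambda(h_i)$, one has
\begin{align}
F(\lambda)(h_i)&=(a-1)P_i(\lambda),\tag{1}\\
F(s_i\lambda)&=F(\lambda)-aP_i(\lambda)\alpha_i.\tag{2}
\end{align}
\end{lemma}

\begin{proof} Since $u(h_i)=[x_i,u(y_i)]$, we have
$$u(h_i)v_\lambda=P_i(\lambda)x_iy_iv_\lambda=(a-1)P_i(\lambda)v_\lambda,$$
which is (1).

Both sides of (2) are polynomial in $\lambda$, so by Zariski density we may assume that $a$ is a positive integer. Then $y_i^av_\lambda$ is a non-zero vector of weight $s_i\lambda-\rho$ killed by $\n^+$. So $u(h)$, for $h\in\h$, acts on it by $F(s_i\lambda)(h)$. On the other hand $[u(h),y_i]=-\alpha_i(h)u(y_i)$ and $[y_i,u(y_i)]=0$, whence
$$u(h)y_i^av_\lambda=y_i^au(h)v_\lambda-a\alpha_i(h)y_i^{a-1}u(y_i)v_\lambda
=\big(F(\lambda)(h)-aP_i(\lambda)\alpha_i(h)\big)y_i^av_\lambda.$$
This is (2).
\end{proof}

\section{Passage to the Langlands Dual}

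In this section $\lambda$ and $F(\lambda)$ are viewed as elements of $\h^*\subset\g^\vee$, and all brackets are taken in $\g^\vee$.

\subsection{}\label{3.1}

For $\lambda\in\h^*$ define a linear operator on $\g^\vee$ by
$$T_\lambda=\ad(\lambda+e^\vee)-\Id.$$

\begin{lemma} The set of $\lambda\in\h^*$ such that $F(\lambda)\in T_\lambda(\g^\vee)$ is stable under $W$.
\end{lemma}

\begin{proof} Fix $\lambda$ and $i$. Put $a=\lambda(h_i)$ and let $\sigma$ be the automorphism $\exp(a\ad f_i)$ of $\g^\vee$. The relations in \ref{1.2} give
$$\sigma(\mu)=\mu+a\mu(h_i)f_i\quad(\mu\in\h^*),\qquad \sigma(e^\vee)=e^\vee-a\alpha_i-a^2f_i.$$
Hence $\sigma(\lambda+e^\vee)=s_i\lambda+e^\vee$, and so
\begin{equation}
\sigma T_\lambda=T_{s_i\lambda}\,\sigma.\tag{3}
\end{equation}
Since $(s_i\lambda)(h_i)=-a$, we also have $T_{s_i\lambda}f_i=\alpha_i+(a-1)f_i$. Using (1) and then (2) we obtain
\begin{equation}
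\sigma(F(\lambda))=F(\lambda)+a(a-1)P_i(\lambda)f_i=F(s_i\lambda)+aP_i(\lambda)\,T_{s_i\lambda}f_i.\tag{4}
\end{equation}
If $F(\lambda)=T_\lambda Y$, then (3) and (4) give $F(s_i\lambda)=T_{s_i\lambda}\big(\sigma(Y)-aP_i(\lambda)f_i\big)$.
\end{proof}

\subsection{}\label{3.2}

Let $\g^\vee=\bigoplus_{j\in\mathbb Z}\g^\vee_j$ be the grading by the eigenvalues of $\ad\rho$. Then $\g^\vee_0=\h^*$ and $e^\vee\in\g^\vee_1$.

\begin{prop} For every integer $n\geq1$ one has $F(\rho/n)\in\F^{n-1}(\h)$.
\end{prop}

\begin{proof} The operator $T_{-\rho/n}$ preserves $\bigoplus_{j\geq0}\g^\vee_j$. On this subspace it is triangular with the non-zero diagonal entries $-j/n-1$, hence invertible. So its image contains $F(-\rho/n)$. The longest element of $W$ sends $-\rho$ to $\rho$. By Lemma \ref{3.1} it follows that $F(\rho/n)=T_{\rho/n}Y$ for some $Y=\sum_jY_j$ with $Y_j\in\g^\vee_j$. In degree $j$ this equation reads
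\begin{equation}
(j/n-1)Y_j+[e^\vee,Y_{j-1}]=\delta_{j,0}\,F(\rho/n).\tag{5}
\end{equation}
Starting from the lowest degree, (5) gives $Y_j=0$ for all $j<0$, and then $Y_0=-F(\rho/n)$. For $j\geq1$ it gives $[e^\vee,Y_{j-1}]=(1-j/n)Y_j$. Therefore
$$(\ad e^\vee)^nF(\rho/n)=-\prod_{j=1}^n(1-j/n)\cdot Y_n,$$
and the last factor of the product is zero.
\end{proof}

\section{Proof of the Kostant Conjecture}

\subsection{}\label{4.1}

Keep $J\in(\g\otimes\F^mU(\g))^\g$ as above. Then $F(t\rho)$ is a polynomial in $t$ of degree at most $m$ with coefficients in $\h$. Let $w$ be the coefficient of $t^m$ and put
$$c_m(t)=\prod_{n=1}^m\Big(t-\frac1n\Big).$$

\begin{prop} One has $w\in\F^m(\h)$ and, for all $t\in k$,
$$F(t\rho)\in c_m(t)w+\F^{m-1}(\h)\subset\F^m(\h).$$
\end{prop}

\begin{proof} By Proposition \ref{3.2}, the image of $F(t\rho)$ in $\h/\F^m(\h)$ vanishes at the $m+1$ points $t=1,\frac12,\ldots,\frac1{m+1}$. It is therefore identically zero, and so $w\in\F^m(\h)$. Likewise $F(t\rho)-c_m(t)w$ has degree less than $m$, and its image in $\h/\F^{m-1}(\h)$ vanishes at the $m$ points $t=1,\frac12,\ldots,\frac1m$. So this image is identically zero too.
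\end{proof}

\subsection{}\label{4.2}

For the opposite inclusion we recall two classical facts.

\medskip

(A) (Chevalley; see \cite[7.3]{D} and \cite[3.5, 3.13]{H}.) There are homogeneous $q_j\in S(\g)^\g$ of degrees $m_j+1$, $j\in I$, whose restrictions $\bar q_j\in S(\h)$ freely generate $S(\h)^W$. The Jacobian $\det(\partial\bar q_j/\partial h_i)$ is a non-zero multiple of the product of the positive coroots.

\medskip

(B) (Kostant \cite{K1}.) Under its principal s-triple, $\g^\vee$ is a direct sum of simple modules of dimensions $2m_j+1$, $j\in I$.

\medskip

Let $V(m)^\vee_0\subset\h$ be the zero weight space of the sum of the simple modules of dimension $2m+1$ in (B). By $\mathfrak{sl}(2)$ theory,
\begin{equation}
\F^m(\h)=\bigoplus_{n\leq m}V(n)^\vee_0,\qquad\dim\F^m(\h)=\#\{j\in I\mid m_j\leq m\}.\tag{6}
\end{equation}

\subsection{}\label{4.3}

Let $\{z_r\}$ be a basis of $\g$ consisting of the $h_i$ and of root vectors, and let $\beta:S(\g)\to U(\g)$ be the symmetrization map. Set
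$$J_j=\sum_rz_r\otimes\beta(\partial q_j/\partial z_r)\in(\g\otimes\F^{m_j}U(\g))^\g,$$
and let $F_j$ be the map attached to $J_j$ in \ref{2.1}. For homogeneous $q\in S(\g)$, the polynomial $\varphi(\beta(q))$ equals the restriction $\bar q$ up to terms of degree less than $\deg q$. So the coefficient of $t^{m_j}$ in $F_j(t\rho)$ is
$$w_j=\sum_{i\in I}\frac{\partial\bar q_j}{\partial h_i}(\rho)\,h_i.$$
No coroot vanishes on $\rho$, so the $w_j$ are linearly independent by (A). Proposition \ref{4.1} gives $w_j\in\F^{m_j}(\h)$ and
\begin{equation}
F_j(t\rho)\in c_{m_j}(t)w_j+\F^{m_j-1}(\h).\tag{7}
\end{equation}
By (6), for every $m$ the $w_j$ with $m_j\leq m$ form a basis of $\F^m(\h)$.

\subsection{}\label{4.4}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{1.4}] Put $t=s+1$ and $E_m=\Phi_{s\rho}\big((\g\otimes\F^mU(\g))^\g\big)$. Since $\Phi_{s\rho}(J)=F(t\rho)$, Proposition \ref{4.1} gives $E_m\subset\F^m(\h)$.

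In case (i) we have $c_{m_j}(t)\neq0$ whenever $m_j\leq m$. By (7), the vectors $F_j(t\rho)\in E_m$ with $m_j\leq m$ are obtained from the above basis of $\F^m(\h)$ by a triangular matrix with non-zero diagonal. Hence $E_m=\F^m(\h)$.

In case (ii) we have $t=1/n$, so $E_m\subset\F^{n-1}(\h)$ by Proposition \ref{3.2}. Conversely $E_m$ contains $E_{n-1}$, which equals $\F^{n-1}(\h)$ by (i).
\end{proof}

\section{Added Remarks}

\subsection{}\label{5.1}

The passage from Theorem \ref{1.4} to the Clifford algebra is known, see \cite{B2}, \cite{AM} and \cite[Sect.~5]{Jb}. We include it for completeness, following \cite{AM}.

Let $C(\g)$ be defined by the relations $xy+yx=2(x,y)$ for $x,y\in\g$, and identify it with $\bigwedge\g$ by antisymmetrization. Let $\phi:C(\g)\to C(\h)$ be the projection along $\n^-C(\g)+C(\g)\n^+$. It preserves parity and is multiplicative on elements of weight zero. Let $\delta:U(\g)\to C(\g)$ be the algebra homomorphism sending $x\in\g$ to the element of $\bigwedge^2\g$ whose commutator with any $y\in\g$ is $[x,y]$.

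For reasons of weight, $\delta(\n^-)\subset\n^-C(\g)$ and $\delta(\n^+)\subset C(\g)\n^+$. With root vectors normalized by $(x_\alpha,x_{-\alpha})=1$, one has $\delta(h)=\rho(h)-\frac12\sum_{\alpha>0}\alpha(h)x_{-\alpha}x_\alpha$ for $h\in\h$. Hence
\begin{equation}
\phi\circ\delta=\varphi_\rho.\tag{8}
\end{equation}

\subsection{}\label{5.2}

Let $\mathscr P=\bigoplus_m\mathscr P_{2m+1}\subset(\bigwedge\g)^\g$ be the graded space of primitive invariants. It has a basis in the degrees $2m_j+1$, $j\in I$. We use two theorems of Kostant, in which products are taken in $C(\g)$.

\medskip

(C) (\cite[Thms.~B and 35]{K2}.) For $p,p'\in\mathscr P$ one has $pp'+p'p=2(p,p')_0$, where $(\ ,\ )_0$ is a non-degenerate symmetric bilinear form for which the $\mathscr P_{2m+1}$ are mutually orthogonal.

\medskip

(D) (\cite[Thm.~F and Cor.~80]{K2}, in the form given in \cite[Sect.~5]{AM}.) For $p\in\mathscr P_{2m+1}$ there is a $\g$ module map $u:\g\to\F^mU(\g)$ such that $xp+px=\delta(u(x))$ for all $x\in\g$.

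\begin{cor} For all $m$ one has $\phi(\mathscr P_{2m+1})=V(m)^\vee_0$.
\end{cor}

\begin{proof} Take $p$ and $u$ as in (D), and let $J$ correspond to $u$ as in \ref{2.1}. By (8),
$$h\phi(p)+\phi(p)h=\varphi_\rho(u(h))=(h,\Phi_\rho(J))\qquad(h\in\h).$$
Since $\phi(p)$ is odd, the left hand side is twice the contraction of $\phi(p)$ by $h$. All these contractions are scalars, so $\phi(p)\in\h$. Then $2\phi(p)=\Phi_\rho(J)$, which lies in $\F^m(\h)$ by Theorem \ref{1.4}.

Applying $\phi$ to (C) shows that $\phi:\mathscr P\to\h$ is an isometry, hence injective. By (6) it maps $\bigoplus_{n\leq m}\mathscr P_{2n+1}$ onto $\F^m(\h)$. The spaces $V(n)^\vee_0$ are mutually orthogonal for the Killing form of $\g^\vee$. On $\h$ that form is proportional to $(\ ,\ )$, since both are $W$ invariant. It remains to take, on each side, the orthogonal complement of step $m-1$ of the filtration in step $m$.
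\end{proof}

\subsection{}\label{5.3}

The same argument gives the analogue Kostant conjecture of \cite{Ja}. Define $\hat F$ as in \ref{2.1}, but with the generalized Harish-Chandra map. The degree bound and the terms of degree $m$ are unchanged. By the rank one calculation in \cite[2.4]{Ja}, there are polynomials $\hat P_i$ for which $\hat F$ satisfies (2), and satisfies (1) with $a+1$ in place of $a-1$. Then $\lambda\mapsto\hat F(-\lambda)$ satisfies (1) and (2) as they stand, with $P_i(\lambda)=-\hat P_i(-\lambda)$. So Sections 3 and 4 apply to it, and Theorem \ref{1.4} holds for the generalized map with $s+1$ replaced by $-(s+1)$ in the hypotheses. The only exceptional integer is then $s=-2$, in agreement with \cite[4.1]{Jb}.

\begin{thebibliography}{KNV}

\bibitem[AM]{AM} A. Alekseev and A. Moreau, On the Kostant conjecture for Clifford algebras, C. R. Math. Acad. Sci. Paris 350 (2012), 13--18. Section numbers refer to arXiv:1111.2141.

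\bibitem[B1]{B1} Y. Bazlov, Exterior powers of the adjoint representation of a simple Lie algebra, Ph.D. thesis, Weizmann Institute of Science, 2003.

\bibitem[B2]{B2} Y. Bazlov, The Harish-Chandra isomorphism for Clifford algebras, arXiv:0812.2059.

\bibitem[D]{D} J. Dixmier, Enveloping Algebras, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[H]{H} J. E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

\bibitem[Ja]{Ja} A. Joseph, Zhelobenko invariants, Bernstein-Gelfand-Gelfand operators and the analogue Kostant Clifford algebra conjecture, arXiv:1109.5854.

\bibitem[Jb]{Jb} A. Joseph, Analogue Zhelobenko invariants and the Kostant Clifford algebra conjecture, arXiv:1111.3508.

\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, A generalized Harish-Chandra isomorphism, Adv. Math. 226 (2011), 1168--1180.

\bibitem[K1]{K1} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.

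\bibitem[K2]{K2} B. Kostant, Clifford algebra analogue of the Hopf-Koszul-Samelson theorem, the $\rho$-decomposition $C(\g)=\operatorname{End}V_\rho\otimes C(P)$, and the $\g$-module structure of $\bigwedge\g$, Adv. Math. 125 (1997), 275--350.

\bibitem[KM]{KM} N. Kusumastuti and A. Moreau, Kostant principal filtration and paths in weight lattices, arXiv:2001.06091.

\bibitem[NY]{NY} M. Noumi and Y. Yamada, Birational Weyl group action arising from a nilpotent Poisson algebra, arXiv:math/0012028.

\bibitem[R]{R} R. P. Rohr, Principal basis in Cartan subalgebra, J. Lie Theory 20 (2010), 673--687.

\end{thebibliography}

\end{document}
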